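# Anti-homomorphisms of endomorphism monoids, and four problems of Araújo and Wehrung

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We work in ZFC. Algebras are finitary, vector spaces are right spaces, and modules are left modules. Maps compose from right to left. We write Self Ω for the monoid of self-maps of Ω, Self≤2 Ω for its subsemigroup of maps with at most two values, and Sub V for the lattice of subspaces of V.

An *anti-homomorphism* of semigroups satisfies ε(fg) = ε(g)ε(f). It need not preserve identities. A *dual embedding* of a semigroup is an injective anti-homomorphism into itself.

A subset of an algebra B is *C-independent* if none of its elements lies in the subalgebra generated by the others. B is an *MC-algebra* if its C-independent subsets are exactly the subsets X for which every map X → B extends to a homomorphism ⟨X⟩ → B.

### Previous results

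The main theorem of Araújo and Wehrung [1, Theorem 3.1, Corollary 3.8] concerns sets with |Ω| ≥ 2. It says that Self Ω, or Self≤2 Ω, has an injective anti-homomorphism into Self Γ if and only if $|\Gamma|\ge 2^{|\Omega|}$. Margolis and Steinberg [6] also obtained the value $2^n$ for the full transformation monoid on n points.

The paper [1] further proves the following.

- If V is an infinite-dimensional K-space, an injective anti-homomorphism End V → End W forces $\dim W\ge |K|^{\dim V}$ (Theorem 5.1).
- The endomorphism monoid of a free algebra of infinite rank κ has no dual embedding if there are fewer than $2^\kappa$ operations (Theorem 6.1).
- The same holds for free modules of infinite rank over left ℵ₁-noetherian rings (Corollary 10.7).

It ends with four problems.

1. If V is an infinite-dimensional space over a division ring F with dim V < |F|, does (Sub V, ∩) embed into (Sub V, +)?
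2. Can the endomorphism monoid of a free module of infinite rank have a dual embedding?
3. Can the endomorphism monoid of a free algebra of rank ℵ₀ in a nontrivial variety have an anti-automorphism?
4. Can the endomorphism monoid of a $v_*$-algebra with an infinite S-basis have a dual embedding?

The embedding in Problem 1 exists if |F| ≤ dim V [1, Remark 4.6]. Juhász and Pongrácz [4] proved that it exists whenever F is commutative, and they settled the finite-dimensional analogue. Concerning Problem 3, Simón [7] had shown that there are no ring anti-isomorphisms between rings of infinite row-finite matrices. I know of no earlier complete solution of any of the four problems.

### New results

The first theorem extends the infinite case of the main theorem of [1] from sets to all varieties, with exact bounds. It also treats arbitrary nonconstant anti-homomorphisms.

**Theorem A.** *Let A be the free algebra of infinite rank κ in a nontrivial variety 𝒱, and let λ be a cardinal. Let T be either Self λ or the endomorphism monoid of a λ-dimensional space over any division ring.*

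1. *There is a nonconstant anti-homomorphism End A → T if and only if some B ∈ 𝒱 satisfies $|B|\ge2$ and $|B|^\kappa\le\lambda$.*
2. *There is an injective one if and only if 𝒱 is generated by a family $(B_i)$ with $\sum_i|B_i|^\kappa\le\lambda$.*

So for infinite Ω and infinite-dimensional V, every anti-homomorphism on Self Ω or End V is **constant** below the bounds $2^{|\Omega|}$ and $|K|^{\dim V}$ of [1]. Proposition 2.4 gives the corresponding sharp result for Self≤2 Ω.

**Theorem B.** *With A as above, every anti-homomorphism End A → End B is constant in each of these cases:*

- *(a) B is an algebra with no C-independent subset of size $2^\kappa$.*
- *(b) B is an MC-algebra generated by fewer than $2^\kappa$ elements.*
- *(c) B is a free module of rank less than $2^\kappa$ over a ring whose left primitive factor rings are Artinian.*

Case (a) strengthens Theorems 6.1 and 8.5 and Corollary 10.7 of [1]. Case (c) covers all commutative rings and all semilocal rings, with no chain condition.

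Case (b) answers Problem 4 negatively. Indeed, $v_*$-algebras are MC-algebras [1, §11]. An S-basis Ω of B is a generating set all of whose self-maps extend to endomorphisms, so Self Ω embeds in End B. Now apply (b) with A the set Ω.

**Theorem C.**

1. *If A and B are free algebras of infinite ranks in any two nontrivial varieties, then End A and End B are not anti-isomorphic.*
2. *For every infinite κ there is a ring R of size $2^\kappa$ with $R\cong\operatorname{End}(R^{(\kappa)})$. This endomorphism ring embeds in its opposite ring.*

Thus the answer to Problem 3 is no, and the answer to Problem 2 is yes.

**Theorem D.** *Let κ be infinite, and let V be a κ-dimensional space over a division ring F.*

1. *If $|F|\le\kappa^+$, then (Sub V, ∩) embeds into (Sub V, +).*
2. *In every characteristic there is an F of size $(2^\kappa)^+$ for which not even $(\operatorname{Sub}F^8,\cap)$ embeds into (Sub V, +).*

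So Problem 1 has a negative answer. If $2^\kappa=\kappa^+$, the least size of a counterexample is exactly $\kappa^{++}$. Otherwise the sizes $\kappa^+<|F|\le2^\kappa$ are not decided here.

## 2. Proof of Theorem A

An anti-homomorphism ε: M → Self X is the same as a right action $x\cdot f=\varepsilon(f)(x)$, where $(x\cdot f)\cdot g=x\cdot(fg)$. It is nonconstant exactly when some orbit $xM=\{x\cdot f:f\in M\}$ has at least two elements.

Let Ω be the basis of A, and put M = End A. We identify M with $A^\Omega$ by restriction, and regard Self Ω as a submonoid of M.

Fix injections $\iota_\alpha:\Omega\to\Omega$ (α < κ) whose ranges partition Ω. For each family $(f_\alpha)\in M^\kappa$ there is a unique $[f_\alpha]\in M$ such that
$$[f_\alpha]\,\iota_\beta=f_\beta\qquad(\beta<\kappa).$$

Let M act on X from the right, and define $\pi:X\to X^\kappa$ by $\pi(z)=(z\cdot\iota_\alpha)_{\alpha<\kappa}$.

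**Lemma 2.1.** *π maps xM onto $(xM)^\kappa$. In particular, $|xM|^\kappa=|xM|$.*

*Proof.* We have $\pi(x\cdot[f_\alpha])=(x\cdot f_\alpha)_{\alpha<\kappa}$. ∎

**Lemma 2.2.** *For every x ∈ X, the algebra $A^\Omega$ has a congruence $\theta_x$ such that $|A^\Omega/\theta_x|=|xM|$ and such that $f\mathrel{\theta_x}g$ implies $x\cdot f=x\cdot g$.*

*Proof.* Put $f^*=[f,\mathrm{id},\mathrm{id},\dots]$, and let $f\mathrel{\theta_x}g$ mean $x\cdot f^*=x\cdot g^*$. This equivalence relation has at most |xM| classes. Acting by $\iota_0$ shows that $f\mathrel{\theta_x}g$ implies $x\cdot f=x\cdot g$. So it has exactly |xM| classes.

It remains to show that $\theta_x$ is preserved by each map $p(f)=o(c_1,\dots,f,\dots,c_n)$, where o is a basic operation and $c_h\in A^\Omega$. Define u ∈ M on the basis by
$$u(\iota_0\omega)=o\bigl(\iota_1(c_1(\omega)),\dots,\iota_0\omega,\dots,\iota_1(c_n(\omega))\bigr),\qquad u(\iota_\alpha\omega)=\iota_\alpha\omega\quad(\alpha>0).$$
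Then $f^*u=p(f)^*$ for every f. Acting by u shows that $f\mathrel{\theta_x}g$ implies $p(f)\mathrel{\theta_x}p(g)$. ∎

The next lemma is a variant of the Erdős–Kaplansky argument for the dimension of a dual space.

**Lemma 2.3.** *Let ε: M → End W be a nonconstant anti-homomorphism, where dim W = λ. Then λ is infinite and every orbit has size at most λ.*

*Proof.* The map π is linear, and its image contains $\{a,b\}^\kappa$ for some a ≠ b. So the image contains the κ independent vectors with a − b in one coordinate and zero elsewhere. Hence λ ≥ κ.

Fix a basis of W. The entries of the column-finite matrices $\varepsilon(\iota_n)$, n < ω, generate a division ring $K_0$ of size at most λ. For z ∈ W, all coordinates of all the vectors $z\cdot\iota_n$ lie in the left $K_0$-span of the finitely many nonzero coordinates of z.

By Lemma 2.1, every countable sequence in xM has the form $(z\cdot\iota_n)_{n<\omega}$. Hence the coordinates of all the members of xM together span a finite-dimensional left $K_0$-space, since otherwise some countable sequence would witness infinite dimension. At most λ scalars therefore occur as coordinates, and |xM| ≤ λ. ∎

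**Proof of Theorem A.** Suppose first that ε: M → T is nonconstant. We may assume that M acts on a set X with |X| ≤ λ. In the linear case, take for X a basis together with the orbits of its elements. This set is invariant, it has size at most λ by Lemma 2.3, and the action on it determines ε.

Put $B_x=A^\Omega/\theta_x\in\mathcal V$. By Lemmas 2.1 and 2.2,
$$|B_x|^\kappa=|xM|\le\lambda.$$
Some $B_x$ has at least two elements. This proves necessity in (1) and shows that λ is infinite.

If ε is injective, the congruences $\theta_x$ intersect in equality. Then A embeds in $\prod_xB_x$, so the $B_x$ generate 𝒱. Moreover $\sum_x|B_x|^\kappa\le\lambda\cdot\lambda=\lambda$. This proves necessity in (2).

Conversely, for B ∈ 𝒱, the monoid M acts by composition on Hom(A, B), a set of size $|B|^\kappa$. The resulting anti-homomorphism is nonconstant if |B| ≥ 2. If the $B_i$ generate 𝒱, then homomorphisms into them separate the points of A, so the action on $\bigsqcup_i\operatorname{Hom}(A,B_i)$ is faithful. Add fixed points to reach size λ. In the linear case, use the resulting set as a basis. ∎

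**Proposition 2.4.** *Let |Ω| ≥ 2. There is a nonconstant anti-homomorphism Self≤2 Ω → Self X if and only if $|X|\ge2^{|\Omega|-1}$. For infinite Ω, this bound is $2^{|\Omega|}$.*

*Proof.* There are $2^{|\Omega|-1}$ partitions of Ω into at most two blocks. The action on them by inverse images proves sufficiency.

For necessity, fix an idempotent e with range {p, q}, where p ≠ q, and let c be the constant map with value p. If a is a value of f ∈ Self≤2 Ω, we can write f = uev in this semigroup with u(p) = a. So if e and c acted alike, every f would act like the constant map at each of its values, and all elements would act alike. Hence $x\cdot e\ne x\cdot c$ for some x.

Let $\chi_Y$ take the value q on Y and p elsewhere. Suppose that Y and Y′ determine different partitions. By symmetry we may choose a ∉ Y and b ∈ Y that are not separated by Y′. Let h have the same kernel as e, with h(p) = a and h(q) = b. Then $\chi_Yh=e$, while $c'=\chi_{Y'}h$ is constant.

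If $x\cdot\chi_Y=x\cdot\chi_{Y'}$, then $x\cdot e=x\cdot c'$, and so
$$x\cdot c=x\cdot(ec)=x\cdot(c'c)=x\cdot c'=x\cdot e.$$
This is a contradiction. Hence distinct partitions give distinct points of X. ∎

## 3. Proofs of Theorems B and C

**Proof of Theorem B.** Suppose that ε: M → End B is nonconstant. Choose $x,g_0,g_1$ with $x\cdot g_0\ne x\cdot g_1$. For Y ⊆ κ put $x_Y=x\cdot[g_{1_Y(\alpha)}]$, where $1_Y$ is the characteristic function. For h ∈ Self κ put $\hat h=[\iota_{h(\alpha)}]$. Then
$$x_Y\cdot\iota_\alpha=x\cdot g_{1_Y(\alpha)},\qquad x_Y\cdot\hat h=x_{h^{-1}Y}.$$
In particular, the $x_Y$ are distinct.

(a) By Hausdorff's theorem, κ has an independent family of $2^\kappa$ subsets. For distinct members $Y,Y_1,\dots,Y_n$, choose α and β in $Y_1\cap\dots\cap Y_n$ with α ∈ Y and β ∉ Y. The endomorphisms $\varepsilon(\iota_\alpha)$ and $\varepsilon(\iota_\beta)$ agree on every $x_{Y_i}$ but differ on $x_Y$. So the elements indexed by this family form a C-independent set, a contradiction.

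(b) B is a union of fewer than $2^\kappa$ finitely generated subalgebras. Hence some subalgebra $C=\langle c_1,\dots,c_n\rangle$ contains infinitely many $x_Y$. Choose C with n minimal, and put $\mathcal Y=\{Y:x_Y\in C\}$.

Take three distinct members of 𝒴. At each point of κ, two of them agree, so their three pairwise agreement sets cover κ. On one of these sets, say Z, the family 𝒴 has infinitely many traces. Choose h with range Z, and put $e=\varepsilon(\hat h)$. Then e is not injective on C, but e(C) contains infinitely many $x_Y$.

By minimality of n, the elements $e(c_1),\dots,e(c_n)$ are distinct and C-independent. So $e(c_i)\mapsto c_i$ extends to a homomorphism. It is a left inverse of $e|_C$, a contradiction.

(c) Let c ∈ Self Ω be a constant map. Then $e=\varepsilon(\mathrm{id})-\varepsilon(c)$ is an idempotent endomorphism of B.

For a left primitive ideal 𝔭 of the ring R, we have $R/\mathfrak p\cong M_n(D)$ for some division ring D. So B/𝔭B is a vector space of dimension less than $2^\kappa$. By Theorem A, all elements of M act alike on it. Hence eB ⊆ 𝔭B.

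Since B is free, it follows that eB ⊆ JB, where J is the Jacobson radical. The projective module P = eB therefore satisfies P = JP. A projective module with this property is zero [2, Proposition 2.7]. So $\varepsilon(\mathrm{id})=\varepsilon(c)$.

As $c\iota_\alpha=c$, we get $\varepsilon(\iota_\alpha)=\varepsilon(c)$ for every α. This contradicts $x_{\{0\}}\cdot\iota_0\ne x_{\{0\}}\cdot\iota_1$. ∎

**Proof of Theorem C(1).** By symmetry, assume that the rank of B is at most the rank κ of A. An anti-isomorphism makes M = End A act on B by endomorphisms, with xM = B for a free generator x. By Lemma 2.1, $\pi:B\to B^\kappa$ is a surjective homomorphism.

Assign a distinct coordinate $\pi_s$ of π to each finite subset s of the basis of B. Since B is not finitely generated, we can choose $b_s\notin\pi_s(\langle s\rangle)$. Some b ∈ B satisfies $\pi_s(b)=b_s$ for all s. But b belongs to some ⟨s⟩, a contradiction. ∎

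**Proof of Theorem C(2).** We use the standard transfinite construction of a fixed point of a functor, due to Adámek. Let G(R) be the ring of column-finite κ × κ matrices over $R^{\rm op}$. Thus $G(R)\cong\operatorname{End}(R^{(\kappa)})$, and R ⊆ R′ implies G(R) ⊆ G(R′).

We construct an increasing chain of rings $R_\alpha$ (α < κ⁺) with compatible embeddings $e_\alpha:R_\alpha\to G(R_\alpha)$. Start with $R_0=\mathbb F_2$, and take unions at limits. At a successor step, choose $R_{\alpha+1}\supseteq R_\alpha$ so that $e_\alpha$ extends to an isomorphism
$$e_{\alpha+1}:R_{\alpha+1}\longrightarrow G(R_\alpha)\subseteq G(R_{\alpha+1}).$$

The union R has size $2^\kappa$. A matrix has only κ entries, so $G(R)=\bigcup_\alpha G(R_\alpha)$. Hence $\bigcup_\alpha e_\alpha$ is an isomorphism R → G(R). Finally, scalar matrices embed $R^{\rm op}$ in G(R). Therefore $G(R)\cong R$ embeds in $G(R)^{\rm op}$. ∎

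## 4. Proof of Theorem D(1)

In this section, V has infinite dimension κ over an arbitrary division ring. A *cone* in a rooted tree consists of a node and all its descendants.

**Lemma 4.1.** *In a rooted tree of finite height with at most $2^\kappa$ nodes, the finite unions of cones, under intersection, embed into (Sub V, +).*

*Proof.* The dual of V contains $2^\kappa$ linearly independent functionals $\ell_c$ (see [1, Theorem 4.2]). In $V^{(\kappa)}\cong V$, the subspaces $(\ker\ell_c)^{(\kappa)}$ have codimension κ. The map to the direct sum of finitely many of the corresponding quotients is surjective and not injective.

We can therefore recursively assign to the nodes subspaces $N_x$ of codimension κ, with these properties:

- $N_{\rm root}=0$, and $N_x\subseteq N_y$ whenever y is a child of x.
- For distinct children $x_1,\dots,x_m$ of x, the map $V/N_x\to\bigoplus_hV/N_{x_h}$ is surjective and not injective.

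By induction on height, $V\to\bigoplus_{x\in X}V/N_x$ is surjective for every finite antichain X.

Put $N(Z)=\bigcap_{x\in Z}N_x$. Clearly N(Z) + N(Z′) ⊆ N(Z ∩ Z′). Conversely, let w ∈ N(Z ∩ Z′). Let X be the finite antichain whose cones partition Z ∪ Z′. Choose u such that
$$u\equiv0\pmod{N_x}\quad(x\in X\cap Z),\qquad u\equiv w\pmod{N_x}\quad(x\in X\setminus Z).$$
A node of Z descending from X ∖ Z lies in Z ∩ Z′. So does a node of Z′ descending from X ∩ Z. It follows that u ∈ N(Z) and w − u ∈ N(Z′). Thus N is a homomorphism.

Finally, let x ∈ Z ∖ Z′. The intersection of Z′ with the cone of x lies in the cones of finitely many children of x. Hence $N_x+N(Z')\ne N_x$, whereas $N(Z)\subseteq N_x$. So N is injective. ∎

**Proposition 4.2.** *If L is a lattice of finite length and $|L|\le\kappa^+$, then (L, ∧) embeds into (Sub V, +).*

*Proof.* We use a filtration argument familiar from the Freese–Nation property. Write L as the union of a continuous chain of sublattices $L_\alpha$ (α < κ⁺) of size at most κ, with $L_0=\{0,1\}$. Choose a colouring c: L → κ that is injective on each $L_{\alpha+1}\setminus L_\alpha$.

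For $x\in L_{\alpha+1}\setminus L_\alpha$, let the *parent* x′ be the least element of $L_\alpha$ above x. This makes L ∖ {0} a tree of finite height with root 1.

For a finite set s ⊆ κ, let $T_s$ be the subtree of nodes whose path from the root, excluding the root, uses only colours in s. For y ∈ L put
$$Z_s(y)=\{x\in T_s:x\le y\}.$$
This set is closed under descendants in $T_s$. We claim that it is a finite union of cones.

Let $y_\alpha$ be the greatest element of $L_\alpha$ below y. Suppose that $x\in L_{\alpha+1}\setminus L_\alpha$ satisfies x ≤ y and x′ ≰ y. Then $x\le y_{\alpha+1}$ and $x\not\le y_\alpha$, so $y_\alpha<y_{\alpha+1}$. As L has finite length, this happens for only finitely many α. Each such α contributes at most |s| nodes of $T_s$. This proves the claim.

The maps $Z_s$ preserve meets. Together they separate the points of L, because each y ≠ 0 belongs to some $T_s$. Compose them with the embeddings of Lemma 4.1, and take the direct sum over the κ choices of s. ∎

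Now let $|F|\le\kappa^+$ and $V=F^{(\kappa)}$. For each finite s ⊆ κ, Proposition 4.2 gives an embedding $\varphi_s:(\operatorname{Sub}F^s,\cap)\to(\operatorname{Sub}V,+)$. The map
$$X\longmapsto\bigoplus_s\varphi_s(X\cap F^s)\subseteq\bigoplus_sV\cong V$$
proves Theorem D(1). ∎

## 5. Proof of Theorem D(2)

We construct subspaces $A,B_0,B_1,B_2$ of $F^8$ with $A\cap B_0\ne0$ and $A\cap(B_1+B_2)=0$. A dimension formula will show that the dual configuration cannot occur among their images. The notation of this section is independent of the preceding ones.

The *inner rank* of a p × q matrix is the least r for which it factors as a p × r matrix times an r × q matrix. A square matrix is *full* if its inner rank equals its size. We use the following results of Cohn [3, Chapters 2 and 7].

> The tensor ring T of a bimodule over a division ring is a semifir. It embeds in a division ring generated by T, called its universal field of fractions. The rank there of any matrix over T equals its inner rank over T. Every homomorphism from T that makes all full matrices invertible extends to this division ring.

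### 5.1. Generic intertwiners

Let D ⊆ F be division rings. A subspace of $F^N$ is *defined over D* if it is spanned by vectors in $D^N$. We identify such subspaces with subspaces of $D^N$. This preserves dimensions, sums, intersections and coordinate projections. For a family Y of matrices, D(Y) is the division ring generated by D and their entries.

Let K be a division ring and $\sigma:K\to M_n(F)$ a unital homomorphism. For a subspace $U\subseteq K^d$, put $U^\sigma=U\otimes_KF^n\subseteq F^{nd}$. If U is the column space of G, then $U^\sigma$ is the column space of the block matrix σ(G). This operation preserves sums, intersections and coordinate projections, and multiplies dimensions by n.

An *intertwiner* is an n × m matrix y over F, equipped with a division ring K and unital homomorphisms $\sigma:K\to M_n(F)$ and $\tau:K\to M_m(F)$ such that
$$\sigma(a)y=y\tau(a)\qquad(a\in K).$$
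Its *coefficients* are the entries of all the matrices σ(a) and τ(a).

A *system* from a family of intertwiners consists of finitely many distinct members $y_l$ and positive integers $d_l$. Write $y^{(d)}$ for the diagonal sum of d copies of y. A system determines spaces
$$Z=\bigoplus_l\bigl(F^{m_ld_l}\oplus F^{n_ld_l}\bigr),\qquad \Gamma=\bigoplus_l\{(u,y_l^{(d_l)}u):u\in F^{m_ld_l}\}\subseteq Z.$$
For a tuple U of subspaces $U_l\subseteq K_l^{d_l}$, put
$$U^\tau=\bigoplus_lU_l^{\tau_l},\qquad U^\sigma=\bigoplus_lU_l^{\sigma_l},\qquad \widehat U=U^\tau\oplus U^\sigma\subseteq Z,$$
and put $c(U)=\sum_lm_l(d_l-\dim U_l)$.

The intertwining relation shows that $y_l^{(d_l)}$ maps $U_l^{\tau_l}$ into $U_l^{\sigma_l}$. So $\Gamma\cap\widehat U$ has codimension c(U) in Γ. Consequently, every subspace $C\subseteq F^N\oplus Z$ satisfies
$$\dim(C+\Gamma)\le\dim(C+\widehat U)+c(U).\tag{1}$$

Call the family *generic over D* if, for every system, every N and every C defined over D, some U gives equality in (1). Genericity passes to subfamilies and persists when F is enlarged.

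**Proposition 5.1.** *Let $\sigma_l:K_l\to M_{n_l}(D)$ and $\tau_l:K_l\to M_{m_l}(D)$ be any family of pairs of unital homomorphisms from division rings. Use them to form the D-bimodules*
$$M_l=D^{1\times n_l}\otimes_{K_l}D^{m_l\times1}.$$
*Let F be the universal field of fractions of the tensor ring T of $M=\bigoplus_lM_l$. Then the matrices $y_l=(e_a^{\mathsf T}\otimes e_b)_{a,b}$ are nonzero intertwiners. They generate F over D and form a generic family over D.*

*Proof.* Only genericity needs proof. Given a system and C, form a matrix H whose columns are a basis of C over D, followed by the standard basis of Γ. Its entries have degree at most 1 in T. Its inner rank is r = dim(C + Γ).

*Step 1.* We claim that
$$H=B_0Q_0+B_1Q_1,$$
where $B_0$ is a matrix over D with $r_0$ columns, $Q_1$ is a matrix over D with $r_1$ rows, $Q_0$ and $B_1$ are matrices over T, and $r_0+r_1\le r$. The proof is Cohn's weak-algorithm argument.

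Choose a factorization H = BQ in which B has r columns and the sum of their degrees is minimal. Let $u_h$ be the leading homogeneous part of column h. No $u_h$ is a right T-linear combination of the others, since otherwise a column operation would lower a degree or remove a column.

The $u_h$ are then right T-linearly independent. To see this, let Φ be the free graded module on symbols $\epsilon_h$ of degree $\deg u_h$, and send $\epsilon_h$ to $u_h$. In degree e,
$$\Phi_e=(\Phi_{e-1}\otimes_DM)\oplus\bigoplus_{\deg u_h=e}\epsilon_hD.$$
The map is injective on the first summand, by induction on e and exactness of $\otimes_D$. A kernel element with a nonzero component in the second summand would express some $u_h$ through the others. So the map is injective.

Hence leading terms cannot cancel in BQ. Since H has degree at most 1, a column of B of degree 1 has coefficients in D, and a column of higher degree has zero coefficients. This proves the claim.

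*Step 2.* Let Y be the column space of $B_0$ and let $X=\ker Q_1$, both taken over D. Then $\dim Y\le r_0$ and $\operatorname{codim}X\le r_1$. If a row p over D annihilates Y and x ∈ X, then pHx = 0.

Write $x=(x_C,(x_l))$ according to the columns of H. Let $(\eta_\alpha)$ be a basis of $D^{m_l}$ as a left $K_l$-space, and expand
$$x_l=\sum_\alpha v_\alpha\otimes\eta_\alpha,\qquad v_\alpha\in K_l^{d_l}.$$
Let $U_l$ be spanned by all the $v_\alpha$ that arise as x ranges over X. Then $x_l\in U_l^{\tau_l}$.

Let $p_l$ be the part of p in the summand $F^{n_ld_l}$. The $M_l$-component of pHx = 0 says
$$\sum_\alpha p_l\sigma_l(v_\alpha)\otimes\eta_\alpha=0.$$
So every $p_l\sigma_l(v_\alpha)$ is zero. As p was arbitrary, $U^\sigma\subseteq Y$.

The degree-zero component says that the constant part $H_0$ of H maps X into Y. Put $X'=D^{\dim C}\oplus U^\tau$. This space contains X and has codimension c(U). Also $H_0X'=C+U^\tau$. Therefore
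$$\dim(C+\widehat U)\le\dim Y+\dim(X'/X)\le r_0+r_1-c(U)\le r-c(U).$$
This gives equality in (1). ∎

The next lemma is a form of Higman's linearization trick.

**Lemma 5.2.** *If $H\subseteq F^N$ is defined over D(Y), then there are a system from Y and a subspace $P\subseteq F^N\oplus Z$ defined over D such that $H=F^N\cap(P+\Gamma)$.*

*Proof.* Consider finite sets of equations of two kinds: homogeneous linear equations with left coefficients in D, and equations v = yu with y ∈ Y. Call a coordinate projection of the solution space of such a set *presentable*.

The elements a ∈ F for which {(u, au) : u ∈ F} is presentable form a division subring. It contains D and the entries of the members of Y. So H is presentable.

By adding variables, we may assume that the equations v = yu use distinct variables, none of them among the N retained coordinates. Eliminate all other auxiliary variables from the D-linear equations. This gives P, defined over D, with
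$$H=\{h:(h,z)\in P\text{ for some }z\in\Gamma\}=F^N\cap(P+\Gamma).\qquad∎$$

We shall use the elementary identity
$$\dim(C+\Lambda)=\dim\bigl(C+(F^N\cap\Lambda)\bigr)+\dim\operatorname{pr}_Z\Lambda,\tag{2}$$
valid for $C\subseteq F^N$ and $\Lambda\subseteq F^N\oplus Z$.

**Lemma 5.3.** *Let Y and Y′ be disjoint families of intertwiners.*

1. *Suppose Y is generic over D, Y′ is generic over D(Y), and the coefficients of Y′ lie in D. Then Y ∪ Y′ is generic over D.*
2. *If Y ∪ Y′ is generic over D, then Y is generic over D(Y′).*

*Proof.* For part 1, apply genericity of Y′ to C + Γ, obtaining U′. Then apply genericity of Y to $C+\widehat{U'}$, which is defined over D.

For part 2, let $C\subseteq F^N\oplus Z$ be defined over D(Y′). By Lemma 5.2, write $C=(F^N\oplus Z)\cap(P+\Gamma')$ with P defined over D. For suitable U and U′,
$$\begin{aligned}\dim(P+\Gamma'+\Gamma)&=\dim(P+\widehat{U'}+\widehat U)+c(U')+c(U)\\&\ge\dim(P+\Gamma'+\widehat U)+c(U),\end{aligned}$$
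where the inequality is (1). Subtract $\dim\operatorname{pr}_{Z'}(P+\Gamma')$ and use (2). This yields $\dim(C+\Gamma)\ge\dim(C+\widehat U)+c(U)$. ∎

### 5.2. The division ring

Let μ be the least cardinal with $2^\mu>2^\kappa$. Let I be the tree of binary sequences of length less than μ. Then $\kappa<\mu\le2^\kappa$ and $|I|=2^\kappa$. Also cf μ > κ, since otherwise $2^\mu\le|I|^\kappa=2^\kappa$.

Choose a set J of $(2^\kappa)^+$ binary sequences of length μ. Write i ⪯ j if i is an initial segment of j.

Let k be a prime field. Apply Proposition 5.1 over k, with every $K_l=k$. We obtain a division ring E generated by a generic family consisting of

- a 1 × 1 matrix $x_i$ for each i ∈ I, and
- a 4 × 4 matrix $S_i$ for each i ∈ I.

Here the tensor ring T is the free k-algebra on the entries of these matrices. Put $K=k(x_i:i\in I)\subseteq E$.

The substitution $S_i\mapsto x_i1_4$ retracts T onto $k\langle x_i:i\in I\rangle$. So full matrices over this subalgebra remain full over T, and K is its universal field of fractions.

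Substituting $S_i$ for $x_i$ in a full matrix Q over the subalgebra also gives a full matrix over T. Indeed, up to permuting rows and columns, the result retracts to the diagonal sum of four copies of Q. Hence there is a homomorphism
$$\sigma:K\to M_4(E),\qquad \sigma(x_i)=S_i.$$
For each I′ ⊆ I, it maps $k(x_i:i\in I')$ into the matrices over $k(S_i:i\in I')$.

For j ∈ J put $K_j=k(x_i:i\preceq j)$. Apply Proposition 5.1 over E, using $\sigma|_{K_j}$ and the inclusion $\tau:K_j\to E$. We obtain a division ring F of size $(2^\kappa)^+$. It is generated over E by a generic family of nonzero columns $y_j\in F^4$, and
$$S_iy_j=y_jx_i\qquad(i\preceq j).\tag{3}$$

For I′ ⊆ I, let $D_{I'}$ be the division subring of F generated by K, the entries of the $S_i$ with i ∉ I′, and the entries of those $y_j$ for which j has no initial segment in I′.

**Lemma 5.4.**

1. *For $J_0\subseteq J$, the family $(y_j)_{j\notin J_0}$ is generic over $E(y_j:j\in J_0)$.*
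2. *For I′ ⊆ I, the family $(S_i)_{i\in I'}$ is generic over $D_{I'}$.*

*Proof.* Part 1 follows from Lemma 5.3(2).

For part 2, the same lemma shows that $Y=(S_i)_{i\in I'}$ is generic over $E_0=K(S_i:i\notin I')$. The columns $y_j$ used to define $D_{I'}$ are generic over $E=E_0(Y)$, and their coefficients lie in $E_0$. Apply Lemma 5.3(1) and then Lemma 5.3(2). ∎

### 5.3. The obstruction

Fix distinct nodes $\nu_1,\dots,\nu_r\in I$ of the same length, and positive integers $d_1,\dots,d_r$ with sum d. Put $Z=\bigoplus_l(F^{d_l}\oplus F^{4d_l})$.

Let $I_l$ be the set of proper extensions of $\nu_l$ in I. These sets are disjoint. Put
$$I'=\bigcup_lI_l,\qquad K_l^0=k(x_i:i\preceq\nu_l),\qquad K_l^+=K_l^0(x_i:i\in I_l).$$

Let $\mathcal L^0$ be the lattice of tuples U of subspaces $U_l\subseteq K^{d_l}$ defined over $K_l^0$. Define $\mathcal L^+$ in the same way using $K_l^+$. We regard a tuple as a subspace of $K^d$, and write |U| for its dimension. As before, $\widehat U=U^\tau\oplus U^\sigma\subseteq Z$, where τ is inclusion.

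**Lemma 5.5.** *Let $U\in\mathcal L^+$, and let $C\subseteq F^N\oplus Z$ be defined over $D_{I'}$. Then there is $U^0\in\mathcal L^0$ such that*
$$\dim(C+U^\sigma)\ge\dim\bigl(C+(U^0)^\sigma\bigr)+4\bigl(|U+U^0|-|U^0|\bigr).$$

*Proof.* Apply Lemma 5.2 inside K to each $U_l$, and take the direct sum. This gives
$$U=K^d\cap\Lambda,\qquad\Lambda=Q+\Gamma'\subseteq K^d\oplus Z'.$$
Here Z′ and Γ′ come from a system from $(x_i)_{i\in I'}$, and $Q=\bigoplus_lQ_l$ with $Q_l$ defined over $K_l^0$.

Applying σ to Z′ and Γ′ gives the spaces of the corresponding system from $(S_i)_{i\in I'}$. The space $C+Q^\sigma$ is defined over $D_{I'}$. By Lemma 5.4(2), there is a tuple G of k-subspaces such that
$$\dim(C+\Lambda^\sigma)=\dim(C+\Lambda_0^\sigma)+4c,\qquad\Lambda_0=Q+\widehat G.$$
Here $\widehat G$ and c = c(G) are computed for the system of the $x_i$.

Put $U^0=K^d\cap\Lambda_0$. Because the $I_l$ are disjoint, $\Lambda_0$ splits over l, and its l-th summand is defined over $K_l^0$. Hence $U^0\in\mathcal L^0$.

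Let z and $z_0$ be the dimensions of the projections of Λ and $\Lambda_0$ to Z′. By (2),
$$\dim(C+U^\sigma)=\dim\bigl(C+(U^0)^\sigma\bigr)+4(c+z_0-z).$$
By (1),
$$|U+U^0|+z\le\dim(\Lambda+\Lambda_0)\le\dim\Lambda_0+c=|U^0|+z_0+c.$$
The last two displays prove the lemma. ∎

**Lemma 5.6.** *Let $J_0\subseteq J$ and $F_0=E(y_j:j\in J_0)$. Let $P\subseteq F^N\oplus Z$ be defined over both $F_0$ and $D_{I'}$.*

*Let $j_t(l)$, for t = 0, 1, 2 and 1 ≤ l ≤ r, be 3r distinct elements of $J\setminus J_0$ with $\nu_l\preceq j_t(l)$. Let $\Gamma_t\subseteq Z$ come from the system $(y_{j_t(l)},d_l)_l$, and put*
$$b_t=F^N\cap(P+\Gamma_t).$$
*Then, for every subspace $a\subseteq F^N$ defined over $F_0$ and every $w\in F_0^N$,*
$$w\in a+(b_1\cap b_2)\quad\Longrightarrow\quad w\in a+(b_0\cap b_1).$$

*Proof.* Work in $(F^N\oplus Z)^2$, and put Δa = {(v, v) : v ∈ a}. For t ≠ t′ define
$$H_{tt'}(a)=\Delta a+\bigl((P+\Gamma_t)\oplus(P+\Gamma_{t'})\bigr).$$
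We have $w\in a+(b_t\cap b_{t'})$ if and only if $(w,w)\in H_{tt'}(a)$. This in turn is equivalent to $\dim H_{tt'}(a+wF)=\dim H_{tt'}(a)$. So it suffices to show, for every a defined over $F_0$, that $\dim H_{tt'}(a)$ does not depend on the pair t ≠ t′.

For $U,U'\in\mathcal L^+$ put
$$g(U,U')=\dim\Bigl(\Delta a+\bigl((P+\widehat U)\oplus(P+\widehat{U'})\bigr)\Bigr)-|U|-|U'|.$$
By Lemma 5.4(1),
$$\dim H_{tt'}(a)=2d+\min g(U,U'),$$
where $U_l$ and $U'_l$ range over the subspaces defined over $K_{j_t(l)}$ and $K_{j_{t'}(l)}$, respectively. Both division rings lie between $K_l^0$ and $K_l^+$. It is therefore enough to prove that **g attains its minimum over $\mathcal L^+\times\mathcal L^+$ on $\mathcal L^0\times\mathcal L^0$.**

The function g is symmetric. The dimension formula for sums and intersections gives
$$g(U+U',U+U')+g(U\cap U',U\cap U')\le g(U,U')+g(U',U).$$
So the minimum is attained at some pair (U, U). For diagonal pairs,
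$$g(U,U)=\dim(a+P+\widehat U)+\dim(P+\widehat U)-2|U|.\tag{4}$$

The space $C=P+U^\tau$ is defined over $D_{I'}$, because $K\subseteq D_{I'}$. Take $U^0$ from Lemma 5.5, and put
$$U^1=U+U^0,\qquad e=|U^1|-|U^0|,\qquad f=|U^1|-|U|,\qquad R=C+(U^0)^\sigma.$$
Then
$$\dim(C+U^\sigma)\ge\dim R+4e\ge\dim\bigl(C+(U^1)^\sigma\bigr).$$
Since $U\subseteq U^1$, equality holds throughout. Thus R is contained in $C+U^\sigma=P+\widehat U$, with codimension 4e.

Moreover $P+\widehat{U^0}\subseteq R+(U^1)^\tau$, and R has codimension at most f in the latter space. Hence
$$\begin{aligned}\dim(P+\widehat{U^0})&\le\dim(P+\widehat U)-4e+f,\\ \dim(a+P+\widehat{U^0})&\le\dim(a+P+\widehat U)+f.\end{aligned}$$
Finally, $|U^0|=|U|+f-e$. Substituting in (4) gives
$$g(U^0,U^0)\le g(U,U)-2e\le g(U,U),$$
as required. ∎

### 5.4. Completion of the proof

For i ∈ I and j ∈ J, define subspaces of $F^8=F^4\oplus F^4$ by
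$$A_i=\{(v,S_iv):v\in F^4\},\qquad B_j=y_jF\oplus y_jF.$$
By (3),
$$A_i\cap B_j\ne0\qquad\text{if }i\preceq j.\tag{5}$$

Suppose instead that i is an initial segment of neither j nor j′. Then $C=B_j+B_{j'}$ is defined over $D_{\{i\}}$ and has dimension at most 4. Apply Lemma 5.4(2) to $S_i$ with multiplicity one. The only choices of U are 0 and k, so
$$\dim(C+A_i)=\min(\dim C+4,\,8)=\dim C+4.$$
Thus
$$A_i\cap(B_j+B_{j'})=0\qquad\text{if }i\not\preceq j\text{ and }i\not\preceq j'.\tag{6}$$

Let $\varphi:(\operatorname{Sub}F^8,\cap)\to(\operatorname{Sub}F^{(\kappa)},+)$ be any homomorphism. It reverses inclusion. We show that it is not injective.

**Choosing three branches.** For j ∈ J and finite s ⊆ κ, put $b_{j,s}=\varphi(B_j)\cap F^s$. Choose $T_j\subseteq J$ of size at most κ such that every $b_{j,s}$ is defined over $E(y_h:h\in T_j)$.

The Δ-system lemma [5, Theorem II.1.6] applies to any $(2^\kappa)^+$ sets of size at most κ. It gives J′ ⊆ J of size $(2^\kappa)^+$ and a set $T_*$ such that $T_j\cap T_{j'}=T_*$ for all distinct j, j′ ∈ J′.

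Each subspace of $F^{(\kappa)}$ is spanned by at most κ vectors, and $|I|=2^\kappa$. So we can choose $J_0\supseteq T_*$ of size at most $2^\kappa$ such that φ(0) and all the $\varphi(A_i)$ are spanned by vectors over $F_0=E(y_h:h\in J_0)$. After discarding at most $2^\kappa$ elements of J′, we have $T_j\cap J_0=T_*$ for every j ∈ J′.

For j ∈ J′, use Lemma 5.2 to write
$$b_{j,s}=F^s\cap(P_{j,s}+\Gamma_{j,s}).$$
Here $P_{j,s}$ is defined over $E(y_h:h\in T_*)$, and $\Gamma_{j,s}$ comes from a system indexed by members of $T_j\setminus T_*$.

Since cf μ > κ, there is $\xi_j<\mu$ with the following two properties.

- The members of $T_j$ have distinct restrictions to $\xi_j$.
- Every $P_{j,s}$ is defined over the division ring generated by K, the $S_i$ with i of length at most $\xi_j$, and the $y_h$ with $h\in T_*$.

Attach to j the ordinal $\xi_j$ and, for every s, the following data: the ordered list of restrictions to $\xi_j$ of the indices in its system, their multiplicities, and the space $P_{j,s}$. There are at most $(2^\kappa)^\kappa=2^\kappa$ possibilities in all. So three distinct elements $j_0,j_1,j_2\in J'$ have the same data.

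For every s, the spaces $b_t=b_{j_t,s}$ now satisfy the hypotheses of Lemma 5.6, with the common restrictions as the nodes $\nu_l$. The indices of the three systems are distinct and lie outside $J_0$. The common space P is defined over $F_0$. It is also defined over $D_{I'}$, because nodes of I′ are longer than the common ordinal ξ and no member of $T_*$ extends a node $\nu_l$.

**The collapse.** Choose $i\preceq j_0$ that is an initial segment of neither $j_1$ nor $j_2$. By (6),
$$\varphi(0)=\varphi(A_i)+\varphi(B_{j_1}+B_{j_2})\subseteq\varphi(A_i)+\bigl(\varphi(B_{j_1})\cap\varphi(B_{j_2})\bigr).$$

Let w ∈ φ(0) have coordinates in $F_0$. There is a finite-dimensional subspace $a\subseteq\varphi(A_i)$, spanned by vectors over $F_0$, such that
$$w\in a+\bigl(\varphi(B_{j_1})\cap\varphi(B_{j_2})\bigr).$$
Choose a finite s with $a+wF\subseteq F^s$. Then $w\in a+(b_{j_1,s}\cap b_{j_2,s})$. By Lemma 5.6,
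$$w\in a+b_{j_0,s}\subseteq\varphi(A_i)+\varphi(B_{j_0})=\varphi(A_i\cap B_{j_0}).$$

Such vectors w span φ(0), so $\varphi(0)\subseteq\varphi(A_i\cap B_{j_0})$. The reverse inclusion holds because φ reverses inclusion. But $A_i\cap B_{j_0}\ne0$ by (5). Hence φ is not injective, which proves Theorem D(2). ∎
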